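# The degenerate genus two sigma function from a transport equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernatska and Leykin expressed the genus two sigma function of a curve with a double point through the Weierstrass sigma function. We give a short proof from the defining heat equations. The elliptic curve is kept fixed and only the double point moves. The formula then reduces to the initial value problem
$$(\partial_u-\partial_\alpha+u\,\wp(\alpha))\,\phi=0,\qquad \phi(0,\alpha)=1 .$$
The cuspidal and rational degenerations follow as corollaries.

## 1. The theorem

### Definition of the sigma function

We use the definition in [1], writing $u=u_1$ and $t=u_3$. Let
$$f(z)=z^5+\lambda_4z^3+\lambda_6z^2+\lambda_8z+\lambda_{10}.$$
A vector field on the space $\mathbb C^4$ of parameters $\lambda$ is determined by its action on $f$. Define $\ell_0,\ell_2,\ell_4,\ell_6$ by letting $\ell_kf$ be the remainder of $p_kf$ on division by $f'$, where
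$$p_0=10,\qquad p_2=10z,\qquad p_4=10z^2+6\lambda_4,\qquad p_6=10z^3+6\lambda_4z+4\lambda_6 .$$
For example, $\ell_0f=10f-2zf'$, so $\ell_0=\sum_j j\lambda_j\partial_{\lambda_j}$. Put
$$
\begin{aligned}
K_0&=2u\partial_u+6t\partial_t-6,\\
K_2&=\partial_u^2+2u\partial_t-\tfrac85\lambda_4t\partial_u-\tfrac35\lambda_4u^2+\big(3\lambda_8-\tfrac45\lambda_4^2\big)t^2,\\
K_4&=2\partial_u\partial_t+2\lambda_4t\partial_t-\tfrac{12}5\lambda_6t\partial_u-\tfrac25\lambda_6u^2+2\lambda_8ut+\big(6\lambda_{10}-\tfrac65\lambda_4\lambda_6\big)t^2-2\lambda_4,\\
K_6&=\partial_t^2-\tfrac65\lambda_8t\partial_u-\tfrac15\lambda_8u^2+4\lambda_{10}ut-\tfrac35\lambda_4\lambda_8t^2-\lambda_6 .
\end{aligned}
$$
The sigma function of the curves $Y^2=f(z)$ is the entire function $\boldsymbol\sigma(t,u;\lambda)$ on $\mathbb C^2\times\mathbb C^4$ satisfying
$$2\ell_k\boldsymbol\sigma=K_k\boldsymbol\sigma\quad(k=0,2,4,6),\qquad \boldsymbol\sigma(t,0;0)=t. \tag{1}$$
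This definition is due to Buchstaber and Leykin [4]. The operators called $q_k$ in [1] are $\ell_k-\frac12K_k$.

### Statement

The polynomial $f$ has a multiple root at $a$ exactly when
$$f(z)=(z-a)^2\,g\big(z+\tfrac23a\big),\qquad g(X)=X^3+\gamma_4X+\gamma_6, \tag{2}$$
for some $\gamma_4,\gamma_6$. Comparing coefficients of $z^3$ gives $\lambda_4=\gamma_4-\frac53a^2$. The genus one stratum $\Lambda_1$ of [1] consists of the polynomials (2) for which $g$ has simple roots.

Let $\sigma$ be the Weierstrass sigma function with invariants $(g_2,g_3)=(-4\gamma_4,-4\gamma_6)$, and let $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$. We use only that $\sigma$ is entire and that $\wp$ is a nonconstant solution of $\wp'^2=4g(\wp)$. This remains true when $g$ has a multiple root. Put
$$\Phi(u,\alpha)=\frac{\sigma(\alpha+u)}{\sigma(\alpha)}\,e^{-u\zeta(\alpha)},\qquad
G=a\Big(\big(\tfrac12\gamma_4+\tfrac13a^2\big)t^2+\tfrac23a\,ut+\tfrac16u^2\Big).$$

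**Theorem.** *Let $f$ be as in (2) and let $\wp(\alpha)=\frac53a$. Then*
$$\wp'(\alpha)\,\boldsymbol\sigma(t,u;\lambda)=e^{-G}\Big(\Phi(u-at,\alpha)\,e^{\wp'(\alpha)t/2}-\Phi(at-u,\alpha)\,e^{-\wp'(\alpha)t/2}\Big). \tag{3}$$

Dividing by $\wp'(\alpha)$ and substituting $a=\frac35\wp(\alpha)$ gives exactly [1, Theorem 1]. The value of the quotient at the points of $\Lambda_1$ where $\wp'(\alpha)=0$ is computed in Corollary 1.

### Previous proofs

I know of two proofs.

**Bernatska and Leykin [1]** restrict the heat operators to the three-dimensional stratum $\Lambda_1$ and obtain four operators $Q_6,Q_4,Q_2,Q_0$. Solving the first two equations leaves two unknown functions of three variables. To identify these, they

1. change coordinates on the stratum;
2. use formulas for the derivatives of $\sigma,\zeta,\wp,\wp'$ in the moduli $\gamma$ to turn $Q_2,Q_0$ into Weierstrass's partial differential equations for $\sigma$;
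3. find initial data at $\gamma=0$ by a limit $\alpha\to\infty$;
4. invoke uniqueness for Weierstrass's system.

**Bernatska, Enolski and Nakayashiki [2]** prove a degeneration formula in every genus and recover (3) in their Section 6. They use the Sato Grassmannian, expressions of tau functions through sigma functions, vanishing theorems for derivatives of sigma functions, and a comparison of bidifferentials.

### What is new

The formula is that of [1]; the contribution here is a simpler proof. The main observation is that **the problem is already determined on each one-parameter family with $g$ fixed**. By homogeneity, the linear part of $\boldsymbol\sigma$ at the origin is the same for every curve. This supplies complete Cauchy data for a first-order equation along the family.

All four steps listed above therefore disappear, and none of the theory used in [2] is needed. We use no periods, theta functions, addition formulas or uniqueness theorems for heat equations. The proof does not require $g$ to have simple roots, so the genus zero formula, treated separately in [1], is a special case. I make no claim about higher genus.

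Two ingredients are borrowed, and both are proved in full below. Equations (8) and (9) are the equations $Q_6$ and $Q_4$ of [1], though we need the coefficients of $Q_4$ only at $t=0$. We derive them from the generating function of the heat operators, which is due to Buchstaber and Leykin [4, Theorem 2.6]; see also [3, §3].

## 2. Proof

### Step 1. The linear part at the origin

Give $\lambda_j$ weight $j$. Equation (1) with $k=0$ says that each monomial $u^it^j\lambda^m$ occurring in $\boldsymbol\sigma$ satisfies $i+3j=3+\operatorname{wt}(\lambda^m)$. The only such monomial with $i+j\le1$ is $t$, and its coefficient is $1$. Hence, **for every $\lambda$**,
$$\boldsymbol\sigma=\partial_u\boldsymbol\sigma=0,\qquad \partial_t\boldsymbol\sigma=1\qquad\text{at }t=u=0. \tag{4}$$

### Step 2. The generating function

Let $\ell(x)=x^3\ell_0+x^2\ell_2+x\ell_4+\ell_6$, and define $K(x)$ in the same way. Then $2\ell(x)\boldsymbol\sigma=K(x)\boldsymbol\sigma$ for all $x$. Put
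$$D(x)=\partial_t+x\partial_u+x^2u+rt,\qquad r=3x^3+\lambda_4x .$$
We claim that
$$\ell(x)f(z)=2\,\frac{f(x)f'(z)-f'(x)f(z)}{z-x}+\tfrac25f'(x)f'(z), \tag{5}$$
$$K(x)=D(x)^2-\tfrac12f''(x)-\tfrac15f'(x)u^2+tR(x), \tag{6}$$
where
$$R(x)=f(x)(4u+6xt)-f'(x)\big(\tfrac65\partial_u+2xu+(3x^2+\tfrac35\lambda_4)t\big).$$

For (5), note that
$$x^3p_0+x^2p_2+xp_4+p_6=2\,\frac{f'(z)-f'(x)}{z-x}.$$
The right side of (5) differs from $f(z)$ times this polynomial by a multiple of $f'(z)$. It has degree at most $3$ in $z$, since its $z^4$ coefficient is $-2f'(x)+2f'(x)=0$. So it is the required remainder.

For (6), expand
$$D(x)^2=(\partial_t+x\partial_u)^2+2(x^2u+rt)(\partial_t+x\partial_u)+(x^3+r)+(x^2u+rt)^2 .$$
The second derivatives and the terms in $u\partial_u$, $u\partial_t$, $t\partial_t$ agree with those of $K(x)$. The other five coefficients are as follows, with $f=f(x)$.

| Term | In $K(x)$ | In $D(x)^2$ | Difference |
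|---|---|---|---|
| $1$ | $-6x^3-2\lambda_4x-\lambda_6$ | $x^3+r$ | $-\frac12f''$ |
| $u^2$ | $-\frac15(3\lambda_4x^2+2\lambda_6x+\lambda_8)$ | $x^4$ | $-\frac15f'$ |
| $t\partial_u$ | $-\frac25(4\lambda_4x^2+6\lambda_6x+3\lambda_8)$ | $2xr$ | $-\frac65f'$ |
| $ut$ | $2\lambda_8x+4\lambda_{10}$ | $2x^2r$ | $4f-2xf'$ |
| $t^2$ | $3\lambda_8x^2+6\lambda_{10}x-\frac15\lambda_4(4\lambda_4x^2+6\lambda_6x+3\lambda_8)$ | $r^2$ | $6xf-(3x^2+\frac35\lambda_4)f'$ |

This proves (6).

### Step 3. Evaluation at the double root

Fix $g$, and let $\alpha$ vary away from the poles of $\wp$. Put $a=\frac35\wp(\alpha)$ and $y=\frac12\wp'(\alpha)$, and let $S(t,u,\alpha)$ be the sigma function of the polynomial (2). A dot denotes $d/d\alpha$. Since $y^2=g(\frac53a)$, we have $\dot y=g'(\frac53a)$, and
$$\dot a=\tfrac65y,\qquad f(a)=f'(a)=0,\qquad f''(a)=2y^2,\qquad f'''(a)=6\dot y. \tag{7}$$
We evaluate $2\ell(x)\boldsymbol\sigma=K(x)\boldsymbol\sigma$ and its $x$-derivative at $x=a$. Write $D=D(a)$.

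*The value.* By (5) and (6), $\ell(a)=0$ and $K(a)=D^2-y^2$. Thus
$$(D^2-y^2)S=0. \tag{8}$$

*The derivative.* Differentiating (2) gives $\partial_af(z)=\frac23f'(z)-\frac{10}3f(z)/(z-a)$. So (5) and (7) give
$$\ell'(a)f(z)=2y^2\Big(\tfrac25f'(z)-\frac{2f(z)}{z-a}\Big)=\tfrac65y^2\,\partial_af(z)=y\,\partial_\alpha f(z).$$
By the chain rule, $\ell'(a)\boldsymbol\sigma=y\,\partial_\alpha S$.

Next, $D'(x)=\partial_u+2xu+(9x^2+\lambda_4)t$, so
$$[D(x),D'(x)]=10x^2+\lambda_4=\tfrac16f'''(x).$$
The $x$-derivative of $D(x)^2$ is therefore $2D'(x)D(x)+\frac16f'''(x)$. By (6) and (7),
$$\tfrac12K'(a)=(\partial_u+2au)D-\dot y-\tfrac15y^2u^2+tM,$$
where $M$ is a differential operator in $t,u$ with coefficients polynomial in $t,u$. Its form will not matter. We obtain
$$(\partial_u+2au)DS-\big(\partial_\alpha+\tfrac15yu^2\big)(yS)+tMS=0. \tag{9}$$

### Step 4. The initial value problem

Both sides of (3) are continuous in $\alpha$, so we may assume $y\ne0$. Put $\psi_\pm=(D\pm y)S$. Then
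$$2yS=\psi_+-\psi_-,\qquad 2DS=\psi_++\psi_-. \tag{10}$$
Since $\lambda_4=\gamma_4-\frac53a^2$, we have
$$(\partial_t+a\partial_u)G=a^2u+\big(a\gamma_4+\tfrac43a^3\big)t=a^2u+(3a^3+\lambda_4a)t,$$
that is, $D=e^{-G}\circ(\partial_t+a\partial_u)\circ e^{G}$. Equation (8) says that $(D\mp y)\psi_\pm=0$. Hence
$$\psi_\pm=e^{-G\pm yt}\,\phi_\pm(v,\alpha),\qquad v=u-at, \tag{11}$$
where $\phi_\pm$ is holomorphic, and entire in $v$. By (4), $\phi_\pm(0,\alpha)=1$.

Substituting (10) into (9) gives
$$\sum_\pm\Big(\partial_u+2au\mp\partial_\alpha\mp\tfrac15yu^2\pm y^{-1}tM\Big)\psi_\pm=0 .$$
By (11), the two summands have the form $e^{-G\pm yt}P_\pm$, where $P_\pm$ are polynomials in $t$ with coefficients depending on $(v,\alpha)$. Since $e^{2yt}$ is not a rational function of $t$, each summand vanishes.

Now set $t=0$. The term containing $M$ drops out, leaving
$$\Big(\partial_u+2au\mp\partial_\alpha\mp\tfrac15yu^2\Big)\Big(e^{-au^2/6}\phi_\pm(u,\alpha)\Big)=0 .$$
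Since $\dot a/6=y/5$ and $2a-a/3=\wp(\alpha)$, we arrive at
$$\big(\partial_u\mp\partial_\alpha+u\,\wp(\alpha)\big)\phi_\pm=0,\qquad \phi_\pm(0,\alpha)=1. \tag{12}$$

This problem has at most one holomorphic solution. Indeed, for $\phi_\pm=\sum_n c_n(\alpha)u^n$ it reads
$$c_{-1}=0,\qquad c_0=1,\qquad (n+1)c_{n+1}=\pm\dot c_n-\wp\,c_{n-1}.$$

The function $\Phi(\pm u,\alpha)$ is a solution. It equals $1$ at $u=0$, the operator $\partial_u\mp\partial_\alpha$ annihilates $\sigma(\alpha\pm u)$, and
$$(\partial_u\mp\partial_\alpha)\big(\mp u\zeta(\alpha)-\log\sigma(\alpha)\big)=\mp\zeta(\alpha)-u\wp(\alpha)\pm\zeta(\alpha)=-u\wp(\alpha).$$
Thus $\phi_\pm(u,\alpha)=\Phi(\pm u,\alpha)$. By (11), the first equation in (10) is (3). ∎

## 3. Cusps and rational curves

We keep the notation $v=u-at$. The first corollary covers the points of $\Lambda_1$ where $\wp'(\alpha)=0$, that is, where $f$ has a triple root.

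**Corollary 1.** *Suppose $g$ has simple roots and $c=\frac53a$ is one of them. Choose $\omega$ with $\wp(\omega)=c$, and put $s(v)=\Phi(v,\omega)$. Then*
$$\boldsymbol\sigma=e^{-G}\left(t\,s(v)+\frac{s'(v)+c\,v\,s(v)}{3c^2+\gamma_4}\right).$$

*Proof.* At $\alpha=\omega$ we have $y=\dot a=0$ and $\dot y=3c^2+\gamma_4\neq0$. Formula (3) gives $\Phi(-v,\omega)=s(v)$. By (12), the $\alpha$-derivative of $\Phi(\pm v,\alpha)$ at $\omega$ is $\pm(s'+cvs)$. Differentiating (3) at $\alpha=\omega$ now gives
$$2\dot y\,\boldsymbol\sigma=e^{-G}\big(2\dot y\,t\,s+2(s'+cvs)\big).\qquad∎$$

**Corollary 2.** *Let $f=(z-a)^2(z-b)^2(z+2a+2b)$. Put $\kappa^2=2a+3b$, $\mu^2=3a+2b$ and $w=u-bt$. Then*
$$(a-b)\,\boldsymbol\sigma=e^{\frac12\left(3ab(a+b)t^2+2ab\,ut-(a+b)u^2\right)}\left(\cosh(\kappa v)\frac{\sinh(\mu w)}{\mu}-\cosh(\mu w)\frac{\sinh(\kappa v)}{\kappa}\right).$$

*Proof.* The right side is even in $\kappa$ and in $\mu$, so both sides are entire in $(a,b)$. We may therefore assume $(a-b)\kappa\mu\ne0$.

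Here $g=(X-c)^2(X+2c)$ with $c=b+\frac23a=\kappa^2/3$, so $\gamma_4=-3c^2$. The Weierstrass functions are
$$\sigma(\alpha)=e^{-c\alpha^2/2}\,\frac{\sinh\kappa\alpha}{\kappa},\qquad \wp(\alpha)=c+\frac{\kappa^2}{\sinh^2\kappa\alpha}.$$
Choose $\alpha$ with $\kappa^2/\sinh^2\kappa\alpha=a-b$. Then $\wp(\alpha)=\frac53a$, and we may take $\mu=\kappa\coth\kappa\alpha$. This gives
$$\wp'(\alpha)=-2\mu(a-b),\qquad \Phi(v,\alpha)=e^{-cv^2/2-\mu v}\Big(\cosh\kappa v+\frac\mu\kappa\sinh\kappa v\Big).$$
Substitute these into (3), using $v+(a-b)t=w$ and
$$2G+cv^2=(a+b)u^2-2ab\,ut-3ab(a+b)t^2 .\qquad∎$$

**Remark.** The corollaries correct two formulas in the arXiv version of [1]. Remark 4 there omits the second term of Corollary 1, which accounts for the term $-u^3/3$ in the Taylor series of $\boldsymbol\sigma$. Theorem 2 there is Corollary 2 with an extra factor $\frac14$, which is incompatible with (4).
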